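\documentclass[aps,pra,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp speed limit of open quantum dynamics near a black hole horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speed limits near black holes have been studied through estimates evaluated along prescribed trajectories. We determine the true minimal time between two states of a two-level fermion coupled to the outgoing Dirac field of a Schwarzschild black hole, optimized over all switching functions of any strength. This time strictly increases with the Hawking temperature $T$. Relaxation toward a temperature $T_*>T$ takes at least $16M\ln\tan[\frac{\pi}{4}(1+T/T_*)]$. The bound holds for every energy gap and is saturated as the gap grows. The same large-gap limit holds with memory effects, and it gives the optimal waiting time for an Unruh--DeWitt detector to record the Unruh temperature.
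\end{abstract}

\maketitle

\section{introduction}

A black hole acts as an environment for any quantum system held near it. The fields outside the horizon are thermally populated at the Hawking temperature \cite{Hawking,Unruh}, and analogue horizons have brought this effect within reach of experiments \cite{Unruh81,Steinhauer}. It is natural to ask how quickly such an environment can change the state of a system.

Questions of this kind are the subject of the quantum speed limit (QSL) \cite{MT,ML,Taddei,delCampo,Deffner}. Maleki and Maleki \cite{Maleki} evaluated a QSL time for a damped fermionic qubit in the Schwarzschild spacetime. They found that it can decrease as the Hawking temperature grows, with or without memory effects, and interpreted this as a speedup. Related calculations give either trend, depending on the noise model and its parameters \cite{Haseli,Xu,Ghosh}. These works divide a distance by an average speed along a given trajectory. Such a quantity depends on the actual duration of the process \cite{Mirkin}, and it need not be attainable.

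Two other lines of work come close to the question of the shortest attainable time. A machine that thermalizes a whole family of Hamiltonians obeys a Planckian bound of order $1/T$ \cite{Abiuso}, which has recently been extended to strong coupling \cite{Jimenez}. That bound allows any interaction, but it vanishes for a single known Hamiltonian. The usual QSLs, in turn, can vanish at strong coupling \cite{Jimenez}. For a weakly coupled detector, Fewster, Ju\'arez-Aubry and Louko \cite{FJL} proved that a fixed switching function cannot record the Unruh temperature at large gap, whereas a suitably stretched one can, in a time that grows as a power of the gap. Shevchenko \cite{Shevchenko} posed the problem of the best switching function of given duration, and treated its long-time limit.

We solve this optimization problem at arbitrary coupling for a two-level fermion whose environment is the Dirac field itself. We show that the minimal time between two states is fixed by one eigenvalue, and that it strictly increases with the Hawking temperature $T=1/8\pi M$. If the process relaxes the system toward the temperature $T_*$, its duration obeys
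\begin{equation}\label{main}
\tau\ \ge\ \tau_H:=\frac{2}{\pi T}\ln\tan\Big[\frac{\pi}{4}\Big(1+\frac{T}{T_*}\Big)\Big].
\end{equation}
The bound contains neither the gap nor the coupling strength, and it is the best bound with this property. At large gap it survives both modulation of the level and memory in the environment. It also shows that, with optimized switching, the power-law waiting time of Ref.~\cite{FJL} can be replaced by any divergent function of the gap.

\section{A two-level system coupled to the Dirac field near the horizon}

We set $\hbar$, the speed of light, and the Newton and Boltzmann constants to one. The metric is
\begin{equation}
ds^2=-\Big(1-\frac{2M}{r}\Big)dt^2+\Big(1-\frac{2M}{r}\Big)^{-1}dr^2+r^2d\Omega^2 .
\end{equation}
Near the horizon, the outgoing modes of a massless Dirac field are proportional to $e^{-i\omega u}$, where $u=t-r^\star$ and $r^\star$ is the tortoise coordinate. As in Ref.~\cite{Maleki}, we keep only outgoing modes. One partial wave is then the chiral field
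\begin{equation}
\psi(u)=\frac{1}{\sqrt{2\pi}}\int_{-\infty}^{\infty} d_\omega\, e^{-i\omega u}\,d\omega,
\qquad \{d_\omega,d^\dagger_{\omega'}\}=\delta(\omega-\omega'),
\end{equation}
where $d_\omega$ creates an antiparticle if $\omega<0$. Outside the horizon, the Kruskal vacuum is the thermal state
\begin{equation}
\langle d_\omega^\dagger d_{\omega'}\rangle=n_\beta(\omega)\,\delta(\omega-\omega'),
\qquad n_\beta(\omega)=\frac{1}{e^{\beta\omega}+1},\qquad \beta=\frac1T=8\pi M .
\end{equation}

The system is a fermionic mode $a$ held at a radius $r_0$. Its gap $E>0$ and all times refer to the coordinate $t$. It starts uncorrelated with the field and evolves under
\begin{equation}\label{H}
H(t)=E\,a^\dagger a+\int\omega\, d_\omega^\dagger d_\omega\,d\omega+g(t)\,(a^\dagger B+B^\dagger a),
\qquad B=\int\sqrt{\frac{J(\omega)}{2\pi}}\;d_\omega\,d\omega .
\end{equation}
This is the resonant-level model, also used in finite-time thermodynamics \cite{Rolandi}. The control is the switching function $g$, which may be any real square-integrable function supported in $I=[0,\tau]$. We place no limit on its size. The spectral density $J=1$ describes a pointlike coupling to $\psi$, and a structured $J$ describes memory.

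Eliminating the field from the Heisenberg equations, we find for $\alpha(t)=e^{iEt}a(t)$
\begin{equation}\label{langevin}
\dot\alpha(t)=-g(t)\int_0^t \mathcal M(t-s)g(s)\alpha(s)\,ds-ig(t)e^{iEt}B_0(t),
\qquad \mathcal M(t)=\int J(E+\nu)e^{-i\nu t}\frac{d\nu}{2\pi},
\end{equation}
where $B_0(t)$ is the freely evolved $B$. For $J=1$ the first term is $-\frac12g^2\alpha$, as usual in input--output theory \cite{Gardiner}. If $J$ is integrable and symmetric about $E$, then $\mathcal M$ is real and continuous. In both cases the solution $\mathcal G(t,s)$ of the homogeneous equation, started at time $s$ with value one, is real. Hence
\begin{equation}\label{solution}
\alpha(\tau)=G\,a-i\int_I\chi(t)e^{iEt}B_0(t)\,dt,
\qquad G=\mathcal G(\tau,0),\quad \chi(t)=\mathcal G(\tau,t)g(t).
\end{equation}
The envelope $\chi$ is real and supported in $I$ at every coupling strength. These two properties are the origin of the speed limit.

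Write $\hat\chi(\nu)=(2\pi)^{-1/2}\int\chi(t)e^{-i\nu t}dt$. The excitation and decay probabilities are
\begin{equation}\label{P}
P_\uparrow=\int|\hat\chi(\nu)|^2J(E+\nu)\,n_\beta(E+\nu)\,d\nu,\qquad
P_\downarrow=\int|\hat\chi(\nu)|^2J(E+\nu)\,[1-n_\beta(E+\nu)]\,d\nu,
\end{equation}
and $\{\alpha,\alpha^\dagger\}=1$ gives $P_\uparrow+P_\downarrow=1-G^2$. The population $p=\langle a^\dagger a\rangle$ and the coherence $q=\langle\alpha\rangle$ therefore change according to\footnote{For a fermion, $q$ is understood relative to a reference mode.}
\begin{equation}\label{channel}
p_\tau=G^2p_0+(1-G^2)\,n,\qquad q_\tau=G\,q_0,\qquad
n=\frac{P_\uparrow}{P_\uparrow+P_\downarrow}=:\frac{1}{e^{\beta_*E}+1}.
\end{equation}
This is amplitude damping toward the temperature $T_*=1/\beta_*$. The damping channels of Ref.~\cite{Maleki} are the idealized case $n=0$.

\section{minimal time for Markovian and non-Markovian dynamics near the horizon}

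We first explain why a smaller distance-to-speed ratio need not mean a faster process. In Ref.~\cite{Maleki}, the horizon enters through a single-mode channel applied to a given trajectory. This channel maps differences of Bloch vectors as $(x,y,z)\mapsto(\zeta x,\zeta y,\zeta^2z)$, where $\zeta=(1+e^{-\beta\omega})^{-1/2}<1$. Every trace distance and every trace-norm speed is thus multiplied by a factor in $[\zeta^2,\zeta]$, so the motion always slows down. The ratio of the two changes by a factor in $[\zeta,1/\zeta]$, and it can move either way. It falls when the net displacement is along $z$ and the path is mostly transverse, and it rises in the opposite case.

We ask instead for the shortest $\tau$ in which some switching function connects two given states. If $q_0\neq0$, two distinct states fix both parameters in Eq.~\eqref{channel}:
\begin{equation}
G=\frac{q_\tau}{q_0},\qquad n=\frac{p_\tau-G^2p_0}{1-G^2}.
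\end{equation}
If the states are diagonal and $p_\tau<p_0$, then $G$ is free and $n\le p_\tau$, with equality as $G\to0$. It therefore suffices to find the minimal duration $\tau_{\min}$ of the process $(G,\beta_*)$.

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\beta$, on $\tau$ and on the unit of time, but not on $E$ or on the control.

\subsection{Speed limit in the absence of memory}

For $J=1$, Eq.~\eqref{solution} gives
\begin{equation}
G=\exp\Big(-\frac12\int_0^\tau g^2\Big),\qquad \chi(t)=g(t)\exp\Big(-\frac12\int_t^\tau g^2\Big).
\end{equation}
Conversely, take any $0<G<1$ and any real $\chi\in L^2(I)$ with $\|\chi\|^2=1-G^2$. Direct substitution shows that they are produced by
\begin{equation}\label{inverse}
g(t)=\chi(t)\Big(G^2+\int_0^t\chi^2\Big)^{-1/2},
\end{equation}
a standard pulse-shaping formula \cite{Kiilerich}. Since $|\hat\chi|$ is even, only the even part of $n_\beta(E+\nu)$ contributes to Eq.~\eqref{P}. That part is $\frac12[1-k(\nu)]$, where
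\begin{equation}\label{kernel}
k(\nu)=\frac{\sinh\beta E}{\cosh\beta E+\cosh\beta\nu},\qquad
K_\beta(t)=\int k(\nu)e^{i\nu t}\frac{d\nu}{2\pi}=\frac{\sin Et}{\beta\sinh(\pi t/\beta)} .
\end{equation}
Let $K_\beta$ also denote the operator on $L^2(I)$ with kernel $K_\beta(t-s)$. Then
\begin{equation}\label{rayleigh}
\tanh\frac{\beta_*E}{2}=1-2n=\frac{\langle\chi,K_\beta\chi\rangle}{\|\chi\|^2}.
\end{equation}
This operator is real, compact and strictly positive. We denote its largest eigenvalue by $\Lambda(\tau,\beta)$. At $T=0$ it is the sinc operator of Slepian and Pollak \cite{Slepian}, and kernels of the form \eqref{kernel} appear in the work of Widom \cite{Widom}.

\medskip\noindent\textbf{Result 1 (exact minimal time).}
\emph{The process $(G,\beta_*)$, with $0<G<1$, can be performed in time $\tau$ if and only if $0<\beta_*<\beta$ and $\tau\ge\tau_{\min}$, where $\tau_{\min}$ is the unique solution of}
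\begin{equation}\label{exact}
\Lambda(\tau_{\min},\beta)=\tanh(\beta_*E/2).
\end{equation}
\emph{The minimum is attained by Eq.~\eqref{inverse} with $\chi$ a top eigenfunction. For fixed $E$, $G$ and $\beta_*$, the time $\tau_{\min}$ strictly increases with the Hawking temperature.}
\medskip

To prove this, note that the quotient in Eq.~\eqref{rayleigh} takes exactly the values in $(0,\Lambda]$ on real functions. Rescaling $I$ to $[0,1]$ shows that $\Lambda$ is continuous in $\tau$. It tends to zero with $\tau$, because the trace of $K_\beta$ is $E\tau/\pi$. Since $k$ has a unique maximum at $\nu=0$, we have $\Lambda<k(0)=\tanh(\beta E/2)$. Stretching a fixed envelope shows that $\Lambda\to k(0)$ as $\tau\to\infty$.

Clearly $\Lambda$ is nondecreasing in $\tau$. If it took the same value at $\tau<\tau'$, a top eigenfunction on $[0,\tau]$, extended by zero, would be an eigenfunction on $[0,\tau']$. This is impossible, because the kernel is analytic and so are its eigenfunctions. Thus $\Lambda$ increases strictly, which establishes Eq.~\eqref{exact} and the optimal control.

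For the temperature dependence, let $\beta'<\beta$. A tabulated Fourier integral gives
\begin{equation}
\frac{\beta\sinh(\pi t/\beta)}{\beta'\sinh(\pi t/\beta')}=\int\mu(x)e^{ixt}dx,\qquad
\mu(x)=\frac{\beta}{2\pi}\,\frac{\sin(\pi\beta'/\beta)}{\cosh\beta'x+\cos(\pi\beta'/\beta)}>0 .
\end{equation}
Setting $t=0$ shows that $\mu$ is a probability density. The left side converts $K_\beta(t)$ into $K_{\beta'}(t)$. For $\|\chi\|=1$ we therefore have
\begin{equation}
\langle\chi,K_{\beta'}\chi\rangle=\int\mu(x)\,\langle e^{-ixt}\chi,K_\beta\,e^{-ixt}\chi\rangle\,dx<\Lambda(\tau,\beta).
\end{equation}
The inequality is strict because the matrix element tends to zero as $|x|\to\infty$. Hence $\Lambda(\tau,\beta')<\Lambda(\tau,\beta)$, and the proof is complete.

The eigenvalue depends only on $E\tau$ and $\beta E$. Result 1 therefore holds also in terms of the proper gap and proper time, with $T$ replaced by the local temperature $T/\sqrt{1-2M/r_0}$. Lowering a given system toward the horizon strictly lengthens the minimal proper time of a given process.

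We now obtain the speed limit in closed form. Let $n_{\min}=(1-\Lambda)/2$ be the least value of $n$ available in time $\tau$, and define
\begin{equation}\label{b}
b=b(\tau)=\int_0^\tau\sech\frac{\pi s}{2\beta}\,ds=\frac{2\beta}{\pi}\arccos\Big(\sech\frac{\pi\tau}{2\beta}\Big)<\beta .
\end{equation}

\medskip\noindent\textbf{Result 2 (sharp bound).}
\emph{We have}
\begin{equation}\label{twosided}
\frac{1}{e^{bE}+1}\ \le\ n_{\min}\ \le\ C\sqrt E\,e^{-bE}.
\end{equation}
\emph{The first inequality holds for all $E,\tau,\beta>0$. The second holds for large $E$, uniformly for $\tau$ in compact subsets of $(0,\infty)$. Consequently Eq.~\eqref{main} holds for every gap and switching function, and $\tau_{\min}=\tau_H+O(\ln E/E)$ as $E\to\infty$ at fixed $T<T_*$.}
\medskip

The proof uses analyticity in a thermal strip, as does the bound on chaos \cite{MSS}. Shift the interval to $I=[-\tau/2,\tau/2]$. Call $h$ admissible if it is real on the real axis, holomorphic for $|\im z|<\beta/2$, and continuous with uniform exponential decay on the closed strip. For such $h$, the Fourier transform of $h(t+i\beta/2)$ is $e^{-\beta\nu/2}\hat h(\nu)$, and $|\hat h|$ is even. Thus
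\begin{equation}\label{Q}
Q[h]:=\int\frac{|\hat h|^2}{k}\,d\nu
=\frac{1}{\sinh\beta E}\Big[\cosh\beta E\int h(t)^2dt+\int|h(t+i\beta/2)|^2dt\Big].
\end{equation}

On the strip $0<\im z<\beta/2$ we define, with the principal branch,
\begin{equation}\label{w}
w(z)=\frac{2\beta E}{\pi}\arccos\frac{\cosh(\pi z/\beta)}{\cosh(\pi\tau/2\beta)} .
\end{equation}
Inside the strip, the argument of the arccosine has positive real part and avoids $[1,\infty)$. On the upper edge it is purely imaginary. Hence $w$ is holomorphic, extends continuously to both edges, and has the following properties:
\begin{enumerate}
\item[(a)] $0\le\re w\le\beta E$, with $\re w=\beta E$ on the upper edge;
\item[(b)] $w$ is purely imaginary on the real axis outside $I$;
\item[(c)] $w$ is real on $I$, where $0\le w(t)\le w(0)=bE$.
\end{enumerate}

For the first inequality in Eq.~\eqref{twosided}, fix $0<\epsilon<1$. Put $w_\epsilon=(1-\epsilon)w+\epsilon\beta E$ and
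\begin{equation}
\Phi=\frac{\sinh(\beta E-w_\epsilon/2)}{\sinh(w_\epsilon/2)}=\sinh\beta E\,\coth\frac{w_\epsilon}{2}-\cosh\beta E .
\end{equation}
Since $\re w_\epsilon\ge\epsilon\beta E$, the function $\Phi$ is bounded, holomorphic, and continuous up to the edges. On the upper edge $w_\epsilon=\beta E+iy$ with $y$ real. The numerator and denominator of $\Phi$ are complex conjugates there, so $|\Phi|=1$. Cauchy's theorem applied to $\Phi h^2$ now gives
\begin{equation}
\int\re\Phi(t)\,h(t)^2dt=\re\int(\Phi h^2)(t+i\beta/2)\,dt\le\int|h(t+i\beta/2)|^2dt .
\end{equation}
By Eq.~\eqref{Q}, this says that $\int\re\coth(w_\epsilon/2)\,h^2dt\le Q[h]$. The integrand is nonnegative, because $\coth$ preserves the right half-plane. We discard the part outside $I$, use (c), and let $\epsilon\to0$, obtaining
\begin{equation}\label{key}
\coth\frac{bE}{2}\int_Ih^2dt\le Q[h].
\end{equation}

Let $\chi$ be a real normalized top eigenfunction, and take $h(z)=\int_IK_\beta(z-s)\chi(s)\,ds$. This function is admissible by Eq.~\eqref{kernel}. It equals $\Lambda\chi$ on $I$, and $\hat h=k\hat\chi$. Thus $\int_Ih^2=\Lambda^2$ and $Q[h]=\Lambda$, and Eq.~\eqref{key} becomes
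\begin{equation}
\Lambda\le\tanh(bE/2).
\end{equation}
This is the first inequality. It states that $\beta_*\le b(\tau)$, and solving for $\tau$ gives Eq.~\eqref{main}.

For the second inequality, let $h$ be admissible. Let $h_I$ be its restriction to $I$, and put $D=\int_Ih^2$. The Cauchy--Schwarz inequality in frequency space gives
\begin{equation}
D^2=\langle h_I,h\rangle^2\le\langle h_I,K_\beta h_I\rangle\,Q[h]\le\Lambda D\,Q[h].
\end{equation}
Therefore $2n_{\min}=1-\Lambda\le\Lambda^{-1}-1\le Q[h]/D-1$. We choose
\begin{equation}
h(z)=\cosh\frac{w(z)}{2}\,\sech\frac{\pi z}{2\beta},
\end{equation}
a thermal analogue of the cosh window of signal processing. By (b) and (c) it is real on the real axis, so it extends to the lower half of the strip by reflection. By (a) it is admissible. The first factor has modulus at most one on the real axis outside $I$, and at most $\cosh(\beta E/2)$ on the upper edge. The squared modulus of the second factor integrates to $4\beta/\pi$ on the real axis and to $2\beta$ on the upper edge. Equation~\eqref{Q} then yields
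\begin{equation}
2n_{\min}\le\coth\beta E-1+\frac{\beta}{D}\Big(\frac4\pi\coth\beta E+\coth\frac{\beta E}{2}\Big).
\end{equation}
On $|t|\le\tau/4$ the function $w/E$ is smooth, even and independent of $E$, so $w(t)\ge E(b-Ct^2)$. Integrating over $|t|\le E^{-1/2}$ gives $D\ge cE^{-1/2}e^{bE}$, locally uniformly in $\tau$. Since $\coth\beta E-1=O(e^{-2\beta E})$, the second inequality follows.

Finally, $b(\tau_H)=\beta_*$ and $b'(\tau_H)>0$. At $\tau=\tau_H+A\ln E/E$, with a sufficiently large constant $A$, the upper bound in Eq.~\eqref{twosided} is below $1/(e^{\beta_*E}+1)$ for large $E$. This completes the proof.

For $T\to0$, Eq.~\eqref{main} reduces to the Planckian bound $\tau\ge\hbar/k_BT_*$, with the optimal coefficient one. In the opposite regime, reaching $\beta_*=(1-\delta)\beta$ requires
\begin{equation}\label{log}
\tau\ge\frac{2\beta}{\pi}\ln\cot\frac{\pi\delta}{4}=16M\ln\cot\frac{\pi\delta}{4}.
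\end{equation}

One might try to evade the limit by varying the gap in time or, equivalently, the phase of $g$. This cannot improve the exponent.

\medskip\noindent\textbf{Result 3 (modulated gap).}
\emph{Replace the gap in Eq.~\eqref{H} by any function $\varepsilon(t)$ with $|\varepsilon(t)|\le E$. Then $n\ge E^{-C}e^{-bE}$ for large $E$, for every switching function.}
\medskip

Here Eq.~\eqref{solution} holds with $f=\chi e^{i\varphi}$ in place of $\chi e^{iEt}$, where $\varphi(t)=\int_0^t\varepsilon$. Thus $n=N[f]/\|f\|^2$, with $N[f]=\int|\hat f|^2n_\beta\,d\omega$. In terms of the Kruskal coordinate $U=-e^{-2\pi t/\beta}$, the kernel of $N$ is
\begin{equation}
\frac{1}{2i\beta\sinh[\pi(t-s-i0)/\beta]}=\frac{\sqrt{U'(t)U'(s)}}{2\pi i\,[U(t)-U(s)-i0]} .
\end{equation}
Hence $N[f]=\|P_-F\|^2$, where $F(U)=f/\sqrt{U'}$ and $P_-$ projects onto the components $e^{i\omega U}$ with $\omega<0$. Multiplication by a bounded holomorphic function $Y$ on $\im U>0$ preserves the kernel of $P_-$. It follows that
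\begin{equation}\label{hardy}
N[Yf]\le\|Y\|_\infty^2\,N[f].
\end{equation}

We choose $Y$ to supply the missing phase $\vartheta=Et-\varphi$, by a device familiar from the theory of Toeplitz kernels \cite{MP}. As a function of $U$, extended by constants outside $U(I)$, this phase is nondecreasing and has Lipschitz constant at most $L=CE$. Pick points $U_j$ with $\vartheta(U_j)=2\pi j$, for $1\le j\le\max\vartheta/2\pi$. There are $O(L)$ of them, separated by at least $2\pi/L$. Consider
\begin{equation}
\Pi(U)=\prod_j\frac{U-U_j-iL^{-2}}{U-U_j+iL^{-2}} .
\end{equation}
On the real axis, the phase of each factor differs from a step of height $2\pi$ at $U_j$ by at most $\min\{\pi,\,2L^{-2}/|U-U_j|\}$. Summing over $j$ shows that $\vartheta-\arg\Pi$ is bounded by $C$. Its Lipschitz constant is $O(E^3)$.

Multiply this difference by a fixed smooth cutoff equal to one on $U(I)$. The Hilbert transform of the product is uniformly $O(\ln E)$, as one sees by splitting the integral at distance $E^{-3}$ from the singularity. The product is therefore the boundary imaginary part of a bounded holomorphic function $Z$ with $|\re Z|\le C\ln E$. Then $Y=\Pi e^Z$ has phase $\vartheta$ on $U(I)$ and satisfies $E^{-C}\le|Y|\le E^C$ on the real axis. Since $Yf=|Y|\chi e^{iEt}$ has a real envelope, Result 2 gives $N[Yf]\ge\|Yf\|^2/(e^{bE}+1)$. Together with Eq.~\eqref{hardy}, this proves Result 3.

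\subsection{Speed limit in the presence of memory}

We now allow any spectral density such that, for some fixed $m\ge0$ and real $\sigma$,
\begin{equation}\label{J}
cE^{-m}(1+|\nu|)^\sigma\le J(E+\nu)\le CE^{m}(1+|\nu|)^\sigma
\end{equation}
for all $\nu$ and all large $E$. Constants may now depend on these data as well. Two cases are of particular interest.

The first is the resonant Lorentzian environment considered in Ref.~\cite{Maleki},
\begin{equation}
J(\omega)=\frac{\gamma_0\lambda^2}{(\omega-E)^2+\lambda^2},
\end{equation}
for which $m=0$ and $\sigma=-2$. Here Eq.~\eqref{P} is exact for every switching function, in both the Markovian and the non-Markovian regime.

The second is an Unruh--DeWitt detector at leading order in the coupling. Its response is $\mathcal F(E)=\int|\hat\chi(\nu)|^2W(E+\nu)\,d\nu$, where $\chi$ is the switching function and the thermal power spectrum obeys $W(-\omega)=e^{\beta\omega}W(\omega)$ \cite{FJL}. Thus $\mathcal F(E)$ and $\mathcal F(-E)$ have the form \eqref{P}, with $J(\omega)=W(\omega)+W(-\omega)$. For uniform acceleration through a massless scalar field in four dimensions, $J=(\omega/2\pi)\coth(\beta\omega/2)$. This satisfies Eq.~\eqref{J} with $m=\sigma=1$.

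\medskip\noindent\textbf{Result 4 (independence of the environment).}
\emph{Assume Eq.~\eqref{J}, and let $\beta_*=E^{-1}\ln(P_\downarrow/P_\uparrow)$. Then}
\begin{equation}\label{universal}
\sup_\chi\beta_*=b(\tau)+O\Big(\frac{\ln E}{E}\Big).
\end{equation}
\emph{The supremum is over nonzero real $\chi\in L^2(I)$ for which the integrals \eqref{P} are finite. The same formula holds if only smooth $\chi$ supported in $I$ are allowed.}
\medskip

Replacing $J(E+\nu)$ by the even weight $j(\nu)=(1+|\nu|/E)^\sigma$ changes $P_\uparrow$ and $P_\downarrow$ by at most powers of $E$. We may therefore use $j$. Evenness then gives $n\le1/2$, so it suffices to prove
\begin{equation}\label{goal}
c\,e^{-bE}\le\inf_\chi\frac{\int|\hat\chi|^2j\,n_\beta(E+\nu)\,d\nu}{\int|\hat\chi|^2j\,d\nu}\le C\sqrt E\,e^{-bE}.
\end{equation}
Let $\eta$ be a smooth even probability density supported in $[-1,1]$, and put $S(\nu)=\int\eta(t)e^{-i\nu t/E}dt$. Then $S\ge\cos1$ for $|\nu|\le E$. Rapid decay gives $S^2\le C\min\{j,1/j\}$ everywhere. Multiplying $\hat\chi$ by $S$ produces a smooth real envelope whose support is longer by at most $2/E$. Since $0<b'\le1$, such a change of duration alters $bE$ by at most two.

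For the lower bound, we apply Result 2 to the smoothed envelope:
\begin{equation}
\int|\hat\chi|^2j\,n_\beta(E+\nu)\,d\nu
\ge c\int|S\hat\chi|^2n_\beta(E+\nu)\,d\nu
\ge c\,e^{-bE}\int|S\hat\chi|^2d\nu
\ge c\,e^{-bE}\int_{|\nu|\le E}|\hat\chi|^2j\,d\nu .
\end{equation}
Also, $n_\beta(E+\nu)\ge1/2$ for $\nu\le-E$. By evenness,
\begin{equation}\label{tail}
\int|\hat\chi|^2j\,n_\beta(E+\nu)\,d\nu\ge\frac14\int_{|\nu|>E}|\hat\chi|^2j\,d\nu .
\end{equation}
These two estimates give the left side of Eq.~\eqref{goal}.

For the upper bound, let $\chi_0$ be a normalized optimal envelope for $J=1$ on $[1/E,\tau-1/E]$. By Result 2, its value of $n$ is $n_0\le C\sqrt Ee^{-bE}$. Take $\hat\chi=S\hat\chi_0$. The numerator in Eq.~\eqref{goal} is then at most $Cn_0$. By Eq.~\eqref{tail} with $j=1$, the weight of $|\hat\chi_0|^2$ in $|\nu|\le E$ is at least $1-4n_0$. The denominator is therefore bounded below, and the proof is complete.

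In the Lorentzian model, the control $g=\epsilon\chi$ produces the envelope $\epsilon\chi+O(\epsilon^3)$, so the supremum in Eq.~\eqref{universal} is approached by physical controls. Memory thus changes the lowest temperature available in a given time only by an amount that vanishes at large gap. Unlike in Result 1, we do not claim that $G$ can be prescribed at the same time.

Result 4 also determines the waiting time of Ref.~\cite{FJL}, once the shape of the switching function may depend on the gap. \emph{Smooth switching functions of duration at most $\tau(E)$ can achieve $\beta_*\to\beta$ as $E\to\infty$ if and only if $\tau(E)\to\infty$.} Indeed, if $\tau(E)\le\tau_0$ along a sequence of gaps, then $\limsup\beta_*\le b(\tau_0)<\beta$ along that sequence. Conversely, for each integer $\ell\ge1$ and all sufficiently large $E$, Eq.~\eqref{universal} provides a smooth function of duration at most $\ell$ with $|\beta_*-b(\ell)|\le1/\ell$. Letting $\ell\le\tau(E)$ grow slowly enough gives $\beta_*\to\beta$. For a fixed relative accuracy $\delta$, the optimal waiting time tends to the finite value $(2\beta/\pi)\ln\cot(\pi\delta/4)$.

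\section{conclusion}

We determined the minimal time between two states of a two-level fermion coupled to the outgoing Dirac field of a black hole, together with a switching function that attains it. This time increases with the Hawking temperature and with proximity to the horizon. It obeys the sharp bound \eqref{main}, however strong the coupling. At large gap, the same limit governs modulated levels, environments with memory, and accelerated detectors in flat spacetime.

These results do not contradict the curves of Ref.~\cite{Maleki}, which describe a different quantity for a separately prescribed noise. They show that when the Hawking field is itself the environment and the time is actually minimized, the horizon slows the dynamics. Our treatment assumes a fixed background and a linear coupling, and for scalar fields it is restricted to leading order. Whether Eq.~\eqref{main} holds at every finite gap for the scalar detector remains open.

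\end{document}
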